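\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Bound States on a Closed Surface of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shell-shaped traps confine cold atoms to closed surfaces that need not be round. We determine the energy of a bound pair, with any masses and any relative angular momentum $m$, on an arbitrary closed surface of size $R$. The result is explicit through order $R^{-4}$, and the remainder is proved to be $O(R^{-6})$. At order $R^{-2}$ the pair feels the known curvature gauge field together with the potential $\hbar^2K[(m^2-1)/6\mu-m^2/2M]$, where $K$ is the Gaussian curvature and $\mu$, $M$ are the reduced and total masses. At order $R^{-4}$ the interaction enters only through the mean square radius of the pair. Hard-core and contact interactions are included. As a consequence, a p-wave pair of identical fermions has exactly six lowest levels with no shift at order $R^{-2}$ on every surface of spherical topology, two on every torus, and none at higher genus. We also obtain the leading shift for a cluster of any number of particles with smooth interactions.
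\end{abstract}

\maketitle

Quantum gases can now be held in closed shells, both in orbit \cite{Carollo} and in two-species mixtures on the ground \cite{Jia}. Curvature affects a molecule in such a shell in two ways. It changes the binding energy, and it couples the internal motion to that of the center of mass. Since a real shell is seldom round, one would like to know these effects on a surface of any shape.

Most explicit results concern the round sphere. Zhang and Ho \cite{ZH} found that a short range potential fixed on a sphere of radius $R$ has its level of angular momentum $m$ shifted by $E_R(m^2-1)/3$, where $E_R=\hbar^2/(2\mu R^2)$. Tononi, Petrov and Lewenstein \cite{TPL} let both partners move. For equal masses and a contact interaction they obtained the shift $E_R[j(j+1)/4-1/3]$ at total angular momentum $j$, as well as exact solutions for $j=0,1$, and they left nonspherical geometries for future work. The $j=0$ solution underlies a recent study of pairing in spherical Fermi gases \cite{FTS}. The leading shift for $N$ bosons with contact interactions on a sphere was computed in Ref.~\cite{TAP}.

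Less is known on other surfaces. A fixed contact potential can be treated with the heat kernel \cite{ET}. Shi and Zhai \cite{SZ} showed that a rotating pair sees the Gaussian curvature as a magnetic field, but did not keep the scalar potential of the same order. There is also a general theory of quantum motion confined near a submanifold \cite{Mitchell,FH,WT}. For a pair with a smooth interaction, our leading-order Hamiltonian could be extracted from that theory by taking the submanifold on which the two particles coincide. The eigenvalue error proved there corresponds to $O(R^{-3})$. Here we determine the next nonvanishing order, reduce the error to $O(R^{-6})$, and allow singular interactions.

Let $\Sigma$ be a smooth, closed, connected and oriented surface, obtained by enlarging a fixed shape by a factor $R$. Its Gaussian curvature obeys $\nabla^kK=O(R^{-2-k})$. With $\hbar=1$, the Hamiltonian is
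\begin{equation}
H=-\sum_i\frac{\Delta_i}{2M_i}+\sum_{i<j}V_{ij}(d_{ij}),
\label{H}
\end{equation}
where $\Delta$ is the Laplace--Beltrami operator and $d_{ij}$ is the geodesic distance. We work in the near Euclidean regime of Ref.~\cite{ZH}, taking $R\to\infty$ at fixed shape, interaction, masses and quantum numbers. The constants in the error terms may depend on these.

For a pair, $V(r)$ may be any potential that vanishes for $r>r_o$ and is bounded apart from a possible hard core. It may also be the s-wave contact interaction, defined by $\Psi\propto\ln(r/a)$ as $r\to0$. We write
\begin{equation}
M=M_1+M_2,\qquad \mu=M_1M_2/M,\qquad \nu=\mu/M .
\end{equation}
Let $E_o<0$ be a level of the relative motion in the plane, with states $u(r)e^{\pm im\phi}$, $m\ge0$, and no further degeneracy. Its mean square radius is $\langle r^2\rangle$. The results are as follows.

\noindent ${\bf (A)}$ On any such surface, the pair has the energy levels
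\begin{equation}
E=E_o+\lambda+\frac{\langle r^2\rangle}{2\mu}\,\lambda'+O(R^{-6}).
\label{main}
\end{equation}
Here $\lambda\propto R^{-2}$ runs over the eigenvalues of
\begin{gather}
h=\frac{1}{2M}(-i\nabla\mp m{\bf A})^2+WK(X),
\label{h}\\
W=\frac{m^2-1}{6\mu}-\frac{m^2}{2M},
\label{W}
\end{gather}
where $X$ is the center of mass and ${\bf A}$ is the spin connection, with $\nabla\times{\bf A}=-K$. Both signs are included if $m>0$. The numbers $\lambda'\propto R^{-4}$ are the eigenvalues of the explicit form (\ref{T4}), restricted to the eigenspace of $\lambda$. Neither $\lambda$ nor $\lambda'$ depends on the interaction.

\noindent ${\bf (B)}$ For a potential fixed at a point $X$ ($M_2=\infty$),
\begin{multline}
E=E_o+\frac{m^2-1}{6\mu}K+\frac{\langle r^2\rangle}{2\mu}\Big[\frac{4m^2-1}{60}K^2\\
+\frac{m^2-4}{40}\Delta K\pm\delta_{m1}\frac{k_1-k_2}{20}\Big]+O(R^{-6}),
\label{fixed}
\end{multline}
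where $k_1,k_2$ are the eigenvalues of the Hessian of $K$ at $X$. For a pair with total angular momentum $j\ge m$ on a round sphere of radius $R$,
\begin{multline}
\frac{E-E_o}{E_R}=\frac{m^2-1}{3}+\nu\,[j(j+1)-2m^2]\\
+\frac{\langle r^2\rangle}{R^2}\Big\{\frac{4m^2-1}{60}+\frac{\nu^2}{2}[j(j+1)-3m^2]\\
\pm\delta_{m1}\frac{\nu^2}{4}j(j+1)\Big\}+O(R^{-4}).
\label{sphere}
\end{multline}

\noindent ${\bf (C)}$ Let two identical spin-polarized fermions have a planar bound ground state of energy $E_o$. Their lowest six levels on every surface of genus $0$, and their lowest two levels on every torus, equal $E_o+O(R^{-4})$. All their other levels, and all their levels at genus $\ge2$, exceed $E_o$ by at least a positive constant times $R^{-2}$.

\noindent ${\bf (D)}$ For a bound cluster of $N$ particles with smooth finite range interactions, under the assumptions stated before Eq.~(\ref{metric}), the lowest levels are $E_o+\lambda+O(R^{-4})$. Here $\lambda$ runs over the eigenvalues of Eq.~(\ref{h}), with $M$ the total mass and $W$ the planar expectation value of the operator (\ref{WN}).

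The levels in ${\bf (A)}$ are counted with multiplicity. If $E_o$ is the lowest planar level allowed by the statistics, the list is complete: in increasing order it gives the $n$th eigenvalue of $H$ for every fixed $n$. The same is true in ${\bf (D)}$. For an excited $E_o$, the listed eigenvalues of $H$ lie among those of more tightly bound pairs in fast motion, and we do not claim completeness. In ${\bf (B)}$ the list contains all levels that tend to $E_o$, whether $E_o$ is excited or not.

In the treatment of pairs we set $2\mu=1$, so that $1/2M=\nu$. We begin with the facts needed from the plane.

{\em Bound states in a plane:} The relative motion is governed by
\begin{equation}
H_o=-\partial_r^2-\frac1r\partial_r-\frac1{r^2}\partial_\phi^2+V(r),
\end{equation}
with a hard core or a contact interaction imposed as a boundary condition. This operator has finitely many negative eigenvalues. Its radial part is bounded below, and a contact interaction affects only the s-wave \cite{AGHH}. We can therefore choose $C_o$ so that
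\begin{equation}
\|\Phi\|_1^2\equiv\langle\Phi,(H_o+C_o)\Phi\rangle\ge\|\Phi\|^2+\|r^{-1}\partial_\phi\Phi\|^2 .
\label{norm}
\end{equation}

Let $P$ project on the level $E_o$, and put $Q=1-P$ and $G=Q(H_o-E_o)^{-1}Q$. These operators commute with rotations. For $r>r_o$ each partial wave obeys a modified Bessel equation. Hence $u$ decays exponentially, and $G$ maps an exponentially decaying partial wave to another one.

The lowest level has $m=0$. For identical fermions only odd $m$ is allowed, and the lowest level has $m=1$. In neither case is there any further degeneracy, since a radial ground state is simple and the centrifugal term increases with $m$.

{\em Exact kinetic energy of a pair on a curved surface:} Suppose the separation $r$ is less than $\epsilon R$, with $\epsilon$ small and fixed. The particles then lie on a unique shortest geodesic. We place them at arclengths
\begin{equation}
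s_1=\alpha r,\quad s_2=-\beta r,\qquad \alpha=\frac{M_2}{M},\quad\beta=\frac{M_1}{M},
\end{equation}
measured from the center of mass $X$. Note that $\alpha\beta=\nu$, $1/2M_1=\alpha$ and $1/2M_2=\beta$. The unit tangent ${\bf e}$ at $X$ makes an angle $\phi$ with a local frame. Coordinates of this kind were used for equal masses in Ref.~\cite{SZ}. On the sphere, the reduction for arbitrary masses is treated in Ref.~\cite{Shchepetilov}.

Let $D_\parallel$ and $D_\perp$ be the derivatives that move $X$ along ${\bf e}$ and along $\partial_\phi{\bf e}$, with ${\bf e}$ parallel transported. Like $\partial_\phi$, they are anti-Hermitian for the measure $d\omega=d^2X\,d\phi/2\pi$. Together they form the covariant gradient $D$. On a function $f(X)e^{\pm im\phi}$,
\begin{equation}
-D^2\equiv-D_\parallel^2-D_\perp^2=(-i\nabla\mp m{\bf A})^2 .
\label{D2}
\end{equation}

A variation of the geodesic obeys the Jacobi equation $y''(s)+K(s)y(s)=0$. Let $c$ and $\sigma$ be the solutions with $c(0)=\sigma'(0)=1$ and $c'(0)=\sigma(0)=0$. Then $D_\perp$ and $\partial_\phi$ displace the point $s$ normally to the geodesic by $c(s)$ and $\sigma(s)$. The derivatives $D_\parallel$ and $\partial_r$ displace the particles along the geodesic by $(1,1)$ and $(\alpha,-\beta)$. Inverting these relations gives the longitudinal and normal components of the two gradients,
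\begin{align}
\nabla_1&=\big(\beta D_\parallel+\partial_r,\ (c_2\partial_\phi-\sigma_2D_\perp)/J\big),\nonumber\\
\nabla_2&=\big(\alpha D_\parallel-\partial_r,\ (\sigma_1D_\perp-c_1\partial_\phi)/J\big),
\end{align}
where $c_i=c(s_i)$, $\sigma_i=\sigma(s_i)$ and $J=c_2\sigma_1-c_1\sigma_2$. The volume element is $J\,dr\,d^2X\,d\phi$. The kinetic energy density $\alpha|\nabla_1\Psi|^2+\beta|\nabla_2\Psi|^2$ is thus exactly
\begin{multline}
|\partial_r\Psi|^2+\nu|D_\parallel\Psi|^2+{\cal A}|\partial_\phi\Psi|^2\\
-2{\cal B}\,{\rm Re}(\partial_\phi\Psi^*D_\perp\Psi)+{\cal C}|D_\perp\Psi|^2,
\end{multline}
with
\begin{gather}
{\cal A}=\frac{\beta c_1^2+\alpha c_2^2}{J^2},\qquad
{\cal C}=\frac{\beta\sigma_1^2+\alpha\sigma_2^2}{J^2},\nonumber\\
{\cal B}=\frac{\beta c_1\sigma_1+\alpha c_2\sigma_2}{J^2}.
\label{ABC}
\end{gather}

Now write $J=re^{w}$ and $\Psi=e^{-w/2}\Phi$, so that $\Phi$ is normalized with the flat measure $r\,dr\,d\omega$. An integration by parts in $r$ gives
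\begin{equation}
H=H_o+T,
\label{split}
\end{equation}
where
\begin{multline}
\langle\Phi,T\Phi\rangle=\int r\,dr\,d\omega\,\Big\{q|\Phi|^2+\nu|\tilde D_\parallel\Phi|^2+{\cal C}|\tilde D_\perp\Phi|^2\\
+{\cal A}|\tilde\partial_\phi\Phi|^2-\frac{|\partial_\phi\Phi|^2}{r^2}
-2{\cal B}\,{\rm Re}(\tilde\partial_\phi\Phi^*\tilde D_\perp\Phi)\Big\}.
\label{T}
\end{multline}
Here $\tilde Y=Y-\frac12(Yw)$ for each derivative $Y$, and
\begin{equation}
q=\frac12\partial_r^2w+\frac{1}{2r}\partial_rw+\frac14(\partial_rw)^2 .
\end{equation}
The essential point is that $T$ contains neither $V$ nor any radial derivative of $\Phi$. This is why singular interactions cause no difficulty.

For a contact interaction, Eq.~(\ref{split}) is the definition of the energy near $r=0$. Since $w=O(r^2)$, $\Psi$ and $\Phi$ obey the same boundary condition. For small $\epsilon$, the expansions below show that the energy, plus a constant times $\|\Phi\|^2$, is equivalent to $\|\Phi\|_1^2+\nu\|D\Phi\|^2$. In all cases $H$ is therefore self-adjoint and has a discrete spectrum.

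{\em Expansion in the curvature:} When $X$ is measured in units of $R$, $T$ takes the form $R^{-2}{\cal T}(r/R)$. Here ${\cal T}(t)$ is a second-order differential operator in $(X,\phi)$ whose coefficients are smooth in $t$, including at $t=0$. By Taylor's theorem,
\begin{equation}
T=T_2+rT_3+r^2T_4+r^3T_5+O(r^4R^{-6}),
\label{Taylor}
\end{equation}
where $T_k$ is independent of $r$ and proportional to $R^{-k}$. In this counting $K$ is of order $R^{-2}$ and $D$ is of order $R^{-1}$.

The substitution $({\bf e},r)\to(-{\bf e},-r)$ leaves both particles in place, and leaves Eq.~(\ref{T}) invariant as an operator in $(X,\phi)$. Hence $T_k$ has parity $(-1)^k$ under ${\bf e}\to-{\bf e}$. In particular, $T_3$ and $T_5$ change the angular momentum by odd integers and have no matrix elements within the level $E_o$.

To find $T_2$ and $T_4$, let $K'=D_\parallel K$ and $K''=D_\parallel^2K$ at $X$. The Jacobi equation gives
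\begin{align}
c&=1-\frac{Ks^2}{2}-\frac{K's^3}{6}+\frac{(K^2-K'')s^4}{24}+\cdots,\nonumber\\
\sigma&=s-\frac{Ks^3}{6}-\frac{K's^4}{12}+\frac{(K^2-3K'')s^5}{120}+\cdots.
\end{align}
With $\eta=\alpha-\beta$, the combination $\beta s_1^n+\alpha s_2^n$ equals $0$, $\nu r^2$, $\nu\eta r^3$ and $\nu(1-3\nu)r^4$ for $n=1,2,3,4$. Keeping all terms that contribute to $T$ through order $R^{-4}$, we find
\begin{align}
w&=-\frac{Kr^2}{6}-\frac{\eta K'r^3}{12}-\Big[\frac{K^2}{180}+\frac{3-10\nu}{120}K''\Big]r^4,\nonumber\\
q&=-\frac K3-\frac{3\eta K'r}{8}-\Big[\frac{K^2}{60}+\frac{3-10\nu}{15}K''\Big]r^2,\nonumber\\
{\cal A}&=\frac1{r^2}+\Big(\frac13-\nu\Big)K+\frac{1-2\nu}{6}\eta K'r\nonumber\\
&\quad+\Big[\Big(\frac1{15}-\nu^2\Big)K^2+\frac{1-5\nu+5\nu^2}{20}K''\Big]r^2,\nonumber\\
{\cal B}&=-\frac23\nu\eta Kr-\frac14\nu(1-3\nu)K'r^2,\nonumber\\
{\cal C}&=\nu+\nu^2Kr^2 .
\label{series}
\end{align}

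The tildes in Eq.~(\ref{T}) contribute, through this order and after integration by parts, the potential $\frac\nu2D^2w+\frac{1}{2r^2}\partial_\phi^2w$. Since $\partial_\phi^2K''=2\Delta K-4K''$, its part of order $R^{-4}$ is
\begin{equation}
\Big[\frac{3-10\nu}{60}K''-\frac{\Delta K}{40}\Big]r^2 .
\end{equation}
Collecting terms, we obtain
\begin{equation}
T_2=-\nu D^2-K\Big[\Big(\frac13-\nu\Big)\partial_\phi^2+\frac13\Big]
\label{T2}
\end{equation}
and, for a function $F(X,\phi)$,
\begin{align}
\langle F,&T_4F\rangle=\int d\omega\,\Big\{\nu^2K|D_\perp F|^2\nonumber\\
&+\frac{\nu(1-3\nu)}{2}K'\,{\rm Re}(\partial_\phi F^*D_\perp F)\nonumber\\
&+\Big[\Big(\frac1{15}-\nu^2\Big)K^2+\frac{1-5\nu+5\nu^2}{20}K''\Big]|\partial_\phi F|^2\nonumber\\
&-\Big[\frac{K^2}{60}+\frac{3-10\nu}{20}K''+\frac{\Delta K}{40}\Big]|F|^2\Big\}.
\label{T4}
\end{align}
On functions with angular momenta $\pm m$, Eqs.~(\ref{D2}) and (\ref{T2}) give $T_2=h$. Moreover, $T_2$ commutes with $H_o$, so it does not mix different internal states. For this reason no sum over intermediate states appears at order $R^{-4}$.

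{\em Energy levels of the pair:} Let $F$ be a normalized eigenfunction of $h$ with eigenvalue $\lambda$. Choose it from a basis of the eigenspace in which the form (\ref{T4}) is diagonal, and let $\lambda'$ be the diagonal element. If $\Pi$ projects on the harmonics $e^{\pm im\phi}$, then $(\Pi T_4-\lambda')F$ is orthogonal to this eigenspace. The elliptic equation
\begin{equation}
(h-\lambda)F_2=-\langle r^2\rangle(\Pi T_4-\lambda')F
\label{F2}
\end{equation}
therefore has a smooth solution $F_2$ of order $R^{-2}$. Define
\begin{gather}
\Phi_0=uF,\qquad \Phi_2=uF_2,\nonumber\\
\Phi_3=-G\,rT_3\Phi_0,\qquad \Phi_4=-G\,r^2T_4\Phi_0,\nonumber\\
\Phi_5=-G\big[(T_2-\lambda)\Phi_3+rT_3\Phi_2+r^3T_5\Phi_0\big].
\label{trial}
\end{gather}
Each $\Phi_k$ is of order $R^{-k}$ and lies in the domain of $H_o$. It is a finite sum of exponentially decaying radial functions multiplied by smooth functions of $(X,\phi)$.

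Put $E=E_o+\lambda+\langle r^2\rangle\lambda'$ and apply $H_o+T-E$ to $\sum_k\Phi_k$. The terms of order $R^0$ and $R^{-2}$ vanish by the choice of $u$ and $F$. At orders $R^{-3}$, $R^{-4}$ and $R^{-5}$, the $Q$ components cancel by Eq.~(\ref{trial}). The $P$ components vanish by parity at orders $R^{-3}$ and $R^{-5}$, and by Eq.~(\ref{F2}) at order $R^{-4}$. What remains is $O(R^{-6})$ by Eq.~(\ref{Taylor}).

A smooth cutoff at $r\sim\epsilon R$ adds only an exponentially small error. We thus obtain a state on $\Sigma\times\Sigma$ with
\begin{equation}
\|(H-E)\Psi\|=O(R^{-6}).
\end{equation}
States built from orthonormal $F$ are orthonormal up to $O(R^{-2})$. For identical particles they have the right symmetry, since exchange is then ${\bf e}\to-{\bf e}$ and commutes with $T$. By the spectral theorem, $H$ has eigenvalues within $O(R^{-6})$ of each value $E$, with at least the stated multiplicity. This proves Eq.~(\ref{main}).

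{\em Completeness of the levels:} Let $E_o$ be the lowest allowed planar level, and let $E_n$ and $\lambda_n$ be the $n$th eigenvalues of $H$ and $h$. We shall show that
\begin{equation}
E_n\ge E_o+\lambda_n-o(R^{-2}).
\label{lower}
\end{equation}
Distinct eigenvalues of $h$ are separated by gaps proportional to $R^{-2}$. This bound therefore leaves no room for low-lying levels other than those just constructed.

We use the IMS localization formula \cite{CFKS}. It states that if $\sum_k\chi_k^2=1$, the energy of $\Psi$ equals the sum of the energies of the $\chi_k\Psi$, minus the expectation value of $\sum_{k,i}|\nabla_i\chi_k|^2/2M_i$. Put $\Lambda=R^{1/10}$. Split $\Psi$ in this way into $\Psi_{\rm in}$, supported in $r\le2\Lambda$, and $\Psi_{\rm out}$, supported in $r\ge\Lambda$. Let $\Phi=e^{w/2}\Psi_{\rm in}$. The localization error is at most
\begin{equation}
C\Lambda^{-2}\big(\|\Psi_{\rm out}\|^2+\|1_{r\ge\Lambda}\Phi\|^2\big).
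\label{IMS}
\end{equation}
Here and below, $C$ and $\gamma$ denote positive constants independent of $R$. The interaction vanishes on the support of $\Psi_{\rm out}$, and $E_o<0$. Hence
\begin{equation}
\langle\Psi_{\rm out},(H-E_o)\Psi_{\rm out}\rangle\ge\gamma\|\Psi_{\rm out}\|^2 .
\label{out}
\end{equation}

In the inner region, Eqs.~(\ref{T}) and (\ref{series}) bound the expectation value of $T-T_2$ in modulus by
\[
C\frac{\Lambda}{R}\big(\|D\Phi\|^2+R^{-2}\|\partial_\phi\Phi\|^2+R^{-2}\|\Phi\|^2\big).
\]
By Eq.~(\ref{norm}), $\|\partial_\phi\Phi\|\le2\Lambda\|\Phi\|_1$. Since $\Lambda^3/R\to0$,
\begin{multline}
\langle\Psi_{\rm in},H\Psi_{\rm in}\rangle\ge\langle\Phi,H_o\Phi\rangle+\frac{1-o(1)}{2M}\|D\Phi\|^2\\
+{\cal W}(\Phi,\Phi)-o(R^{-2})\|\Phi\|_1^2 .
\label{in}
\end{multline}
The form ${\cal W}$ is that of the term proportional to $K$ in $T_2$, with the integration restricted to $r\le2\Lambda$. For any two functions it satisfies
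\begin{equation}
|{\cal W}(\Phi,\Phi')|\le C\Lambda^2R^{-2}\|\Phi\|_1\|\Phi'\|_1 .
\label{Wbound}
\end{equation}

Now write $\Phi=P\Phi+Q\Phi$, with $P\Phi=uF$. The gap above $E_o$ gives
\[
\langle\Phi,(H_o-E_o)\Phi\rangle\ge\gamma\|Q\Phi\|_1^2 .
\]
Parallel transport acts on the internal state by rotations, which commute with $P$. Hence $\|D\Phi\|\ge\|DF\|$. The term ${\cal W}(P\Phi,P\Phi)$ equals $\langle F,WKF\rangle$, up to an exponentially small multiple of $\|F\|^2$. By Eq.~(\ref{Wbound}), the other terms of ${\cal W}(\Phi,\Phi)$ are bounded in modulus by
\[
\tfrac{\gamma}{2}\|Q\Phi\|_1^2+C\Lambda^4R^{-4}\|F\|^2
\]
for large $R$. Finally, the error (\ref{IMS}) is $o(1)(\|\Psi_{\rm out}\|^2+\|Q\Phi\|^2)$ plus an exponentially small multiple of $\|F\|^2$. Adding these estimates,
\begin{multline}
\langle\Psi,(H-E_o)\Psi\rangle\ge(1-o(1))\langle F,hF\rangle-o(R^{-2})\|F\|^2\\
+\tfrac{\gamma}{4}\big(\|Q\Phi\|^2+\|\Psi_{\rm out}\|^2\big).
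\end{multline}
The map $\Psi\mapsto(F,Q\Phi,\Psi_{\rm out})$ preserves the norm, so the min--max principle gives Eq.~(\ref{lower}). This completes the proof of ${\bf (A)}$.

{\em Fixed potentials and the round sphere:} For $M_2=\infty$ we have $\nu=0$, and $X$ is a parameter. All terms containing $D\Phi$ disappear, $h$ is the number $K(m^2-1)/3$, and the construction (\ref{trial}) applies with $F_2=0$. In the principal axes of the Hessian of $K$,
\[
K''=\tfrac12\Delta K+\tfrac12(k_1-k_2)\cos2\phi .
\]
The second term contributes to Eq.~(\ref{T4}) only for $m=1$. There it gives $\mp(k_1-k_2)/20$ for $F=\sqrt2\cos\phi$ and $F=\sqrt2\sin\phi$ respectively. The remaining terms give Eq.~(\ref{fixed}).

On the round sphere, $-iRD_\parallel$, $-iRD_\perp$ and $-i\partial_\phi$ are the body-fixed components of the total angular momentum. Thus $-R^2D^2=j(j+1)-m^2$. The diagonal elements of $-R^2D_\perp^2$ are half of this. That operator connects $m$ with $-m\neq m$ only for $m=1$, with a matrix element of modulus $j(j+1)/4$. Equations (\ref{T2}) and (\ref{T4}) then give Eq.~(\ref{sphere}).

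In both cases the levels are easy to count. For a fixed potential, $\Phi$ lies in a single planar Hilbert space. On the sphere, at fixed $j$ and $j_z$, it lies in the subspace of planar partial waves with angular momentum at most $j$ in modulus. Drop the positive term $\|D\Phi\|^2$ in Eq.~(\ref{in}) and use Eqs.~(\ref{IMS}) and (\ref{Wbound}). The min--max principle then puts the $n$th eigenvalue of $H$ above the $n$th negative planar eigenvalue minus $o(1)$, or above $-o(1)$ if there is none. The trial states $uF$ of all the planar levels give the matching upper bounds. The number of eigenvalues tending to $E_o$ is therefore the planar multiplicity. This proves ${\bf (B)}$.

At $\nu=0$, the leading term of Eq.~(\ref{sphere}) is the result of Ref.~\cite{ZH}. The next term shows that the relative size of the remainder is set by $\langle r^2\rangle/R^2$, rather than by the $r_o^2/R^2$ given there. The distinction matters for shallow s-wave states, and for a contact interaction $r_o$ vanishes altogether. At $\nu=1/4$ and $m=0$, the leading terms are those of Ref.~\cite{TPL}.

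Exact results for the contact interaction, where $\langle r^2\rangle=2/(3|E_o|)$, test the new terms independently. In units of $E_R$, the $j=1$ solution for equal masses \cite{TPL} reads
\[
\ln|E_o|=\psi(\sqrt E)+\psi(-\sqrt E),
\]
where $\psi$ is the digamma function. Its expansion is
\[
E=E_o+\frac16+\frac{11}{360|E_o|}+\cdots,
\]
in agreement with Eq.~(\ref{sphere}). For a fixed contact potential on any surface, the level is determined by the diagonal heat kernel \cite{ET}, whose short time expansion is \cite{Vassilevich}
\[
\frac{1}{4\pi t}\Big[1+\frac{Kt}{3}+\frac{(K^2+\Delta K)t^2}{15}+\cdots\Big].
\]
This yields $E=E_o-K/3-(K^2/90+\Delta K/15)/|E_o|+\cdots$, in agreement with Eq.~(\ref{fixed}).

{\em Topology and the p-wave pair:} For $m=1$, the potential in Eq.~(\ref{h}) is $-K/2M$, whatever the masses. A function with angular momenta $\pm1$ can be written as $F=\sqrt2\,{\bf v}(X)\cdot{\bf e}$, where ${\bf v}$ is a complex tangent vector field. Then
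\begin{align}
\langle F,hF\rangle&=\nu\int d^2X\,\big(|\nabla{\bf v}|^2-K|{\bf v}|^2\big)\nonumber\\
&=\frac\nu2\int d^2X\,\big|\nabla_kv_l+\nabla_lv_k-g_{kl}\,{\rm div}\,{\bf v}\big|^2 ,
\label{CK}
\end{align}
where $g_{kl}$ is the metric. The second line follows from the Ricci identity, in the form
\[
\int\nabla_kv_l^*\,\nabla^lv^k=\int\big(|{\rm div}\,{\bf v}|^2-K|{\bf v}|^2\big).
\]

Thus $h\ge0$, and its zero modes are exactly the conformal Killing fields of $\Sigma$. Their number is the dimension of the conformal group. By uniformization this is $6$ for genus $0$, $2$ for genus $1$, and $0$ for higher genus, for every metric. The lowest level of two identical fermions has $m=1$, so ${\bf (A)}$ and its completeness prove ${\bf (C)}$. The splitting of the zero modes at order $R^{-4}$ follows by inserting these fields in Eq.~(\ref{T4}).

The mechanism is the one found by Aharonov and Casher \cite{AC} for a spin-$\frac12$ particle in a nonuniform magnetic field. Here the curvature supplies the field \cite{SZ}, and the potential $WK$ supplies a Zeeman term with gyromagnetic factor exactly $2$. Without this potential, the degeneracy would not in general survive a deformation of the sphere.

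For s-wave pairs, topology gives an inequality instead. A constant trial function and the Gauss--Bonnet theorem yield $\lambda_1\le-4\pi(1-p)/(3S)$, where $p$ is the genus and $S$ the area. Equality holds only if $K$ is constant. At order $R^{-2}$, the round sphere therefore binds least among all surfaces of genus $0$ with the same area.

{\em Clusters of $N$ particles:} We now restore the masses. Let each $V_{ij}$ be a smooth function of $d_{ij}^2$ that vanishes for $d_{ij}>r_o$. The particles may include groups of identical spinless bosons or fermions. Let $H_o$ be the planar Hamiltonian in the center of mass frame, with these statistics. Let $E_*$ be the smallest sum of planar ground state energies over all divisions into two or more fragments.

We assume that the ground state energy obeys $E_o<E_*$. We also assume that the ground level consists of one state of angular momentum $m$ and its complex conjugate, or of a single state if $m=0$. By the Hunziker--van Winter--Zhislin theorem, the spectrum of $H_o$ below $E_*$ is discrete \cite{HS}. By the Combes--Thomas argument \cite{CT} and elliptic regularity, the ground states and their derivatives decay exponentially, and $G$ preserves this property.

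When the particles are within a small multiple of $R$ of each other, they have a Riemannian center of mass $X$ \cite{Karcher}. That is, $x_i=\exp_X{\bf r}_i$ with $\sum_iM_i{\bf r}_i=0$. Put $\rho^2=\sum_ir_i^2$ and $r_{ij}=|{\bf r}_i-{\bf r}_j|$. In a parallel frame along the geodesic from $X$ to $x_i$, the Jacobi equation gives
\begin{equation}
d{\bf x}_i=d{\bf X}+\delta{\bf r}_i-\frac K2\Big[{\bf r}_i\times\Big(d{\bf X}+\frac13\delta{\bf r}_i\Big)\Big]{\bf r}_i^\perp .
\label{metric}
\end{equation}
Here $\delta{\bf r}_i$ is the covariant differential, ${\bf r}_i^\perp$ is ${\bf r}_i$ rotated by $\pi/2$, and the omitted coefficients are $O(\rho^3R^{-3})$. To the same accuracy,
\begin{multline}
\sum_iM_i|d{\bf x}_i|^2=M|d{\bf X}|^2+\sum_iM_i|\delta{\bf r}_i|^2\\
-K\sum_iM_i\Big[({\bf r}_i\times d{\bf X})^2+\frac13({\bf r}_i\times\delta{\bf r}_i)^2\\
+\frac43({\bf r}_i\times d{\bf X})({\bf r}_i\times\delta{\bf r}_i)\Big].
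\label{metricN}
\end{multline}

There are three curvature terms of order $R^{-2}$ in the Hamiltonian. First, inverting the internal part of Eq.~(\ref{metricN}) adds $(K/6)\sum_i\ell_i^2/M_i$ to the kinetic energy. Here $\ell_i={\bf r}_i\times{\bf p}_i$, and ${\bf p}_i$ is the momentum in the center of mass frame. The other corrections in Eq.~(\ref{metricN}) multiply at least one factor of $D$ and are of higher order.

Second, write the internal kinetic energy of the plane as $-\frac12\Delta_{\rm int}$, so that $\Delta_{\rm int}r_i^2=4(1/M_i-1/M)$. Taking the trace in Eq.~(\ref{metricN}) shows that the volume element is $e^w$ times the flat one, with
\[
w=-\frac K6\sum_i\Big(1+\frac{2M_i}{M}\Big)r_i^2+O(\rho^3R^{-3}).
\]
The substitution $\Psi=e^{-w/2}\Phi$ then adds the potential
\[
\frac14\Delta_{\rm int}w=-\frac K6\Big[\sum_i\frac1{M_i}+\frac{N-2}{M}\Big].
\]

Third, the standard expansion of the distance in normal coordinates,
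\[
d_{ij}^2=r_{ij}^2-\frac K3({\bf r}_i\times{\bf r}_j)^2+O(\rho^5R^{-3}),
\]
changes the interaction. Altogether, $H=H_o+T_2+T_3+\cdots$, where $T_k$ now denotes the whole term of order $R^{-k}$. We have $T_2=-D^2/2M+K\hat W$, with
\begin{multline}
\hat W=\frac16\Big[\sum_i\frac{\ell_i^2-1}{M_i}-\frac{N-2}{M}\\
-\sum_{i<j}\frac{({\bf r}_i\times{\bf r}_j)^2}{r_{ij}}V'_{ij}(r_{ij})\Big].
\label{WN}
\end{multline}
This operator is real and rotation invariant. It acts within the ground level as the number $W=\langle\hat W\rangle$, so $PT_2P=h$. For $N=2$ we have ${\bf r}_1\times{\bf r}_2=0$, and $\ell_1,\ell_2$ are the fractions $\alpha,\beta$ of the relative angular momentum. Equation (\ref{WN}) then reduces to Eq.~(\ref{W}).

In terms of the unenlarged surface, the particles sit at $\exp_X({\bf r}_i/R)$. The expansion is thus invariant under a simultaneous change of sign of $1/R$ and all ${\bf r}_i$. Hence $T_3$ is odd under rotation by $\pi$, and $PT_3P=0$. Let $\Phi_0=P\Phi_0$ be an eigenfunction of $h$ with eigenvalue $\lambda$. The state
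\[
\Phi_0-G(T_2+T_3)\Phi_0,
\]
cut off as before, solves the Schr\"odinger equation at energy $E_o+\lambda$ up to $O(R^{-4})$. The remainder terms grow only polynomially in $\rho$ and are controlled by the exponential decay.

The proof of Eq.~(\ref{lower}) carries over, with $\rho$ in place of $r$, once Eqs.~(\ref{out}), (\ref{in}) and (\ref{Wbound}) are verified. The norm $\|\Phi\|_1$ is now equivalent to the Sobolev norm in the internal variables. For $\rho\le2\Lambda$, the terms beyond $T_2$ are bounded by
\[
C\Lambda^5R^{-3}\|\Phi\|_1^2+C\Lambda^2R^{-2}\|D\Phi\|\,\big(\|\Phi\|_1+\|D\Phi\|\big),
\]
which gives Eq.~(\ref{in}). Equation (\ref{Wbound}) follows from $\|\ell_i\Phi\|\le C\Lambda\|\Phi\|_1$ on this region and $|{\bf r}_i\times{\bf r}_j|\le r_ir_{ij}$.

It remains to verify Eq.~(\ref{out}). Choose a partition $\sum_k\theta_k^2=1$ of $\Sigma$ into patches of diameter at most $\Lambda^{1/2}$, with $\sum_k|\nabla\theta_k|^2\le C/\Lambda$. For each unordered list of $N$ patches, repetitions allowed, let $\Theta^2$ be the sum of $\prod_i\theta_{k_i}^2(x_i)$ over its distinct orderings. The functions $\Theta$ are symmetric and their squares sum to one. By the Cauchy--Schwarz inequality, localizing $\Psi_{\rm out}$ with them costs at most $(C/\Lambda)\|\Psi_{\rm out}\|^2$.

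Link two patches of a list if they are within $r_o$ of each other. Each connected group then has diameter $O(\Lambda^{1/2})$. On the support of $\Psi_{\rm out}$, some two particles are at least a constant times $\Lambda$ apart. So if $\Theta\Psi_{\rm out}\ne0$, there are at least two groups. This function splits into disjoint pieces, according to which particles occupy which group. In each piece the groups do not interact, and the statistics is respected within each group.

In normal coordinates around a group, the metric and the interactions differ from the planar ones by $o(1)$. The energy of each normalized piece is therefore at least $E_*-o(1)$. Since $E_*>E_o$, this gives Eq.~(\ref{out}) and proves ${\bf (D)}$.

To summarize, we have obtained the levels of a bound pair on any closed surface through order $R^{-4}$, and those of a bound cluster through order $R^{-2}$. Contact interactions among three or more particles, and the regime of large $j$ studied in Ref.~\cite{TPL}, lie outside our proofs. The Hamiltonian (\ref{H}) is intrinsic to the surface. A real shell also produces one-body potentials, such as the da Costa potential \cite{daCosta}. If these are of order $R^{-2}$, their sum at $X$ is added to $h$, and it must be compensated for the degeneracy in ${\bf (C)}$ to be seen. Finally, Zhang and Ho suggested that level shifts could be used to survey a curved space. Equation (\ref{fixed}) makes this quantitative. The shift of one level with $m\neq1$ gives the local curvature up to $O(R^{-4})$, with no knowledge of the potential, and the splitting of a p-wave level measures the anisotropy of its second derivatives.

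\end{document}
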